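\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\size}{\lVert\omega\rVert}

\title{The maximal order of all iterates of divisor-like functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11N37}
\keywords{maximal order, divisor function, iterated function, number field}

\begin{document}
\begin{abstract}
Buttkewitz, Elsholtz, Ford and Schlage-Puchta found the maximal order of $\log d(d(n))$. Elsholtz, Technau and Technau extended their result to a class containing the ideal counting functions of quadratic fields.

We treat every iterate of the functions in this class. With $F_j$ the Fibonacci numbers and $T=(\log x)^{1/F_{k+1}}$, we prove
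\[
\max_{n\le x}\log f^{(k)}(n)=\frac{T}{\log T}\Bigl(\gamma_k(f)+\OO\Bigl(\frac1{\log T}\Bigr)\Bigr)
\]
uniformly in $k\ge2$. The error term is new even for $k=2$. For fixed $k$ we also obtain an asymptotic formula for the Piltz divisor functions and for the ideal counting functions of all normal number fields. For $k=2$ the formula extends to all fields of degree at most five, and we show that it fails for certain fields of degree six.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Maximal orders of second iterates}
Write $f^{(k)}$ for the $k$-fold iterate of an arithmetic function $f$, with the convention $f(0)=1$, and put
\[
M_k(f;x)=\max_{n\le x}\log f^{(k)}(n).
\]
The $j$-fold iterated logarithm is denoted by $\log_j$. For the divisor function $d$, Wigert~\cite{Wi} proved $M_1(d;x)\sim(\log2)\log x/\log_2x$. Ramanujan~\cite{Ra} raised the corresponding problem for $d(d(n))$ and obtained a lower bound from the integers $\prod_{p\le y}p^{p-1}$. His problem was settled by Buttkewitz, Elsholtz, Ford and Schlage-Puchta~\cite{BEFS}, who showed that
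\begin{equation}\label{eq:old}
M_2(d;x)=\frac{\sqrt{\log x}}{\log_2x}\Bigl(C_2+\OO\Bigl(\frac{\log_3x}{\log_2x}\Bigr)\Bigr),\qquad
C_2^2=8\sum_{l\ge1}\log^2\Bigl(1+\frac1l\Bigr).
\end{equation}
Elsholtz, Technau and Technau~\cite{ETT} considered multiplicative $f$ with $f(q^\nu)=g(\nu)$ on a set of primes $q$ of positive density and $f(p^\nu)\in\{0,1\}$ elsewhere. They proved an upper bound of the shape~\eqref{eq:old} for a class of functions $g$ of linear growth, and a matching lower bound when $g(\nu)=\alpha\nu+1$. In particular, \eqref{eq:old} holds with $C_2/\sqrt2$ in place of $C_2$ for the function counting ideals of given norm in a quadratic field.

\subsection{Higher iterates and fields of higher degree}
Let $F_0=0$, $F_1=1$, $F_{j+1}=F_j+F_{j-1}$. Erd\H os and K\'atai~\cite{EK} proved that $M_k(d;x)=(\log x)^{1/F_{k+1}+o(1)}$ for fixed $k$. A note of Smati~\cite{Sm} gives the maximal order to within constants. We know of no asymptotic formula for any $k\ge3$. Fields of degree greater than two were set aside in~\cite{ETT}, because $f(p^\nu)$ then grows faster in $\nu$ and varies more with $p$.

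We go beyond these results in three ways.
\begin{enumerate}
\item For every $k\ge2$ and every function covered by the upper bound of~\cite{ETT}, we prove an asymptotic formula for $M_k(f;x)$.
\item This formula is uniform in $k$, up to the point where its main term becomes bounded. For $k=2$ it removes the factor $\log_3x$ from the error terms in~\cite{BEFS,ETT}.
\item For fixed $k$ we treat all normal number fields. We also show that the analogous statement for arbitrary number fields is false.
\end{enumerate}
Our lower bounds elaborate on Ramanujan's construction, as do those in~\cite{BEFS,ETT}, and the role of the Fibonacci numbers was discovered in~\cite{EK}. The upper bounds in~\cite{BEFS,ETT} rest on the structure of the least solution $n$ of $f(n)=N$. Instead, we trace each prime factor of $f^{(k-1)}(n)$ back through the earlier iterates to a prime factor of $n$. This leads to a linear extremal problem for measures, which governs both bounds.

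\subsection{Plan of the paper}
The results are stated in order of increasing generality: for $d$ and sums of two squares in Section~\ref{sec:proto}, for number fields in Section~\ref{sec:fields}, and under general hypotheses in Section~\ref{sec:general}. Section~\ref{sec:deduce} deals with the special cases. The remaining sections prove the general results.

\section{The prototypes: $d$, $\delta$ and $r_2$}\label{sec:proto}
Throughout the paper,
\[
T=(\log x)^{1/F_{k+1}}.
\]
Let $r_2(n)$ be the number of representations of $n$ as a sum of two squares of integers, and let $\delta(n)=r_2(n)/4$ for $n\ge1$.

\begin{thm}\label{thm:proto}
There are constants $\gamma_k\asymp1$ and an absolute constant $T_*$ such that, uniformly for $k\ge2$ and $T\ge T_*$,
\[
M_k(d;x)=\frac T{\log T}\Bigl(\gamma_k+\OO\Bigl(\frac1{\log T}\Bigr)\Bigr).
\]
The same holds for $\delta$ and $r_2$, with $2^{-1+1/F_{k+1}}\gamma_k$ in place of $\gamma_k$. Moreover, $2\gamma_2=C_2$ and $3\gamma_3=C_3$, where
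\[
C_3=\Biggl(9\sum_{j\ge2}\frac{\bigl(\log(j+1)-j\log(1+1/j)\bigr)^{3/2}}{j(j-1)}\Biggr)^{2/3}\approx3.58.
\]
\end{thm}

The constants $\gamma_k$ are defined in Section~\ref{sec:general}. The first new case reads
\[
\max_{n\le x}\log d(d(d(n)))=\frac{(\log x)^{1/3}}{\log_2x}\Bigl(C_3+\OO\Bigl(\frac1{\log_2x}\Bigr)\Bigr).
\]
Let $k(n)$ be the least $k$ with $d^{(k)}(n)\le2$. Erd\H os and K\'atai~\cite{EK} showed that $\limsup k(n)/\log_3n$ is positive and finite. The uniformity in Theorem~\ref{thm:proto} determines the maximal order of $k(n)$ up to a bounded error.

\begin{cor}
As $x\to\infty$,
\[
\max_{n\le x}k(n)=\frac{\log_3x}{\log\frac{1+\sqrt5}2}+\OO(1).
\]
\end{cor}
\begin{proof}
Enlarge $T_*$ so that $T\ge T_*$ implies $M_k(d;x)>\log2$, and take the largest $k$ with $T\ge T_*$. Then $T<T_*^2$, so $\log2<M_k(d;x)\ll1$. Hence $\max_{n\le x}k(n)=k+\OO(1)$. Finally, $F_{k+1}\asymp\log_2x$.
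\end{proof}

\section{Examples from algebraic number theory}\label{sec:fields}
For a number field $K\ne\QQ$, let $f_K(n)$ be the number of integral ideals of norm~$n$. Implied constants in this section may depend on $K$.

\begin{thm}\label{thm:fields}
If $K$ is quadratic, then the assertion of Theorem~\ref{thm:proto} for $\delta$ also holds for $f_K$, with $T_*$ depending on $K$.

More generally, let $K$ be normal over $\QQ$ or of degree at most five, and fix $k\ge2$. If $K$ is a non-normal quartic field, suppose that $k=2$. Then, with a constant $C_k(K)>0$,
\[
M_k(f_K;x)=(C_k(K)+o(1))\frac{(\log x)^{1/F_{k+1}}}{\log_2x}.
\]
If $K$ is normal with Galois group $G$, and $|\sigma|$ is the order of $\sigma\in G$, then
\[
C_2(K)^2=\frac8{|G|}\sum_{\sigma\in G}\frac1{|\sigma|}\sum_{l\ge1}\log^2\Bigl(1+\frac{|G|/|\sigma|-1}l\Bigr).
\]
\end{thm}

Some restriction on $K$ is necessary, since in degree six even the order of magnitude can change.

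\begin{thm}\label{thm:allfields}
For every number field $K\ne\QQ$ and every fixed $k\ge2$,
\[
M_k(f_K;x)\ll_k\Bigl(\frac{\log x}{\log_2x}\Bigr)^{1/F_{k+1}},\qquad
M_2(f_K;x)\gg\frac{\sqrt{\log x}}{\log_2x}.
\]
If $K$ is a sextic field whose normal closure has Galois group $A_6$, then
\[
M_2(f_K;x)\asymp\sqrt{\log x/\log_2x}.
\]
\end{thm}

Thus both general bounds are attained for $k=2$. We do not determine the order for every non-normal field. The proof shows that this question involves large prime factors of values of irreducible non-linear polynomials.

\section{Hypotheses and the general results}\label{sec:general}
Let $f\colon\NN\to\NN_0$ be multiplicative and put $f(0)=1$. Let $Q$ be a disjoint union of sets of primes $Q_0,Q_1,\dots,Q_m$, where $m\ge1$ and $Q_0$ is finite. Suppose that $f(p^\nu)\in\{0,1\}$ for $p\notin Q$. For $1\le c\le m$, suppose that $f(p^\nu)=g_c(\nu)$ for all $p\in Q_c$, and that there are $\rho_c,w_c>0$ with the following properties.
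\begin{enumerate}
\item[(A.1)] $\pi_c(y):=\#\{q\in Q_c:q\le y\}=\rho_c\dfrac y{\log y}\bigl(1+\OO(1/\log y)\bigr)$.
\item[(A.2)] If $q\in Q$ divides $g_c(\nu)\ne0$, then $\nu\ge w_cq-\OO(q/\log q)$.
\item[(A.3)] For every sufficiently large $q\in Q$ there is a positive integer $g_c^\dagger(q)=w_cq+\OO(q/\log q)$ such that $q$ divides $g_c(g_c^\dagger(q))$ exactly once.
\end{enumerate}
Put $w=\min w_c$. We consider two types of such functions.

We say that $f$ is of \emph{linear type} if $Q_0=\emptyset$, $g_c(\nu)\ll\nu$ for $\nu\ge1$, and $g_c^\dagger$ can be defined on all of $Q$ with $g_c(g_c^\dagger(q))=q$. The functions of~\cite[\S4]{ETT} are of linear type, with $m=1$ and, in the notation used there, $\rho_1=1/\kappa$ and $w_1=c_\dagger$. For them, (A.2) follows from the monotonicity of~$g$.

We say that $f$ is of \emph{polynomial type} if there are $r,E\in\NN$ such that:
\begin{itemize}
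\item $g_1(\nu)=\binom{\nu+r}r$, and $f(p^{E\nu})\ne0$ for all primes $p$ and all $\nu$;
\item for each $p\in Q$, on each residue class modulo $E$, the function $\nu\mapsto f(p^\nu)$ is zero or a polynomial with only rational roots;
\item these roots are simple if $p\notin Q_0$. When $k=2$, we also allow double roots in classes $Q_c$ with $w_c\ge2w$.
\end{itemize}
The Piltz divisor functions are examples, with $Q_1$ the set of all primes.

For both types, if $\nu\ge1$ and $f(p^\nu)\ne0$, then
\begin{equation}\label{eq:crude}
\log f(p^\nu)\ll\log2\nu,\qquad q\ll\nu\quad\text{for every prime }q\mid f(p^\nu).
\end{equation}

We now define the constant. A \emph{pattern} is a tuple
\[
\omega=(a_1;c_1,u_1;\dots;c_{k-1},u_{k-1})
\]
with $a_1\in\NN$, $1\le c_i\le m$, $u_i>0$ and $g_{c_1}(a_1)\ne0$. For a pattern we put
\[
a_i=w_{c_i}u_{i-1}\quad(2\le i<k),\qquad a_k=wu_{k-1},\qquad W_i=a_1\cdots a_i,\qquad W_0=1.
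\]
A Borel measure $\mu$ on the set of patterns is \emph{admissible} if
\begin{equation}\label{eq:adm}
\int_{c_i=c,\ u_i\le U}W_{i-1}\,d\mu\le\frac{\rho_cU}{F_i},\qquad\int W_k\,d\mu\le\frac1{F_k}
\end{equation}
for all $1\le i<k$, $1\le c\le m$ and $U>0$. Its \emph{value} is $\int\log g_{c_1}(a_1)\,d\mu$. Let $\gamma_k(f)$ be the supremum of the values of all admissible measures, and let $\gamma_k=\gamma_k(d)$.

In the proofs, $u_i$ and $a_i$ are the rescaled size and exponent of a prime factor of $f^{(k-i)}(n)$. The first condition in~\eqref{eq:adm} says that enough primes are available, and the second says that $n\le x$.

\begin{thm}\label{thm:linear}
Let $f$ be of linear type. Then $\gamma_k(f)\asymp1$ and, for $k\ge2$ and $T\ge T_*$,
\[
M_k(f;x)=\frac T{\log T}\Bigl(\gamma_k(f)+\OO\Bigl(\frac1{\log T}\Bigr)\Bigr).
\]
Here $T_*$ and the implied constants depend only on $f$.
\end{thm}

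\begin{thm}\label{thm:poly}
Fix $k\ge2$ and let $f$ be of polynomial type. Then $0<\gamma_k(f)<\infty$ and $M_k(f;x)\sim\gamma_k(f)T/\log T$ as $x\to\infty$.
\end{thm}

For $t>0$ put
\[
H_c(t)=\max_{\nu\ge0}\bigl(\log g_c(\nu)-\nu t\bigr),\qquad H=\sum_{c=1}^m\rho_cH_c,\qquad S=\sum_{c=1}^m\frac{\rho_c}{w_c}.
\]

\begin{prop}\label{prop:const}
For $f$ of either type,
\[
\gamma_2(f)=2\Bigl(\frac1w\int_0^\infty H(t)\,dt\Bigr)^{1/2},\qquad
\gamma_3(f)=3\Bigl(\frac S{4w}\Bigr)^{1/3}\Bigl(\int_0^\infty\sqrt{H(t)}\,dt\Bigr)^{2/3}.
\]
If $m=1$, then $\gamma_k(f)$ is $(\rho_1/w_1)^{1-1/F_{k+1}}$ times a number depending only on $k$ and $g_1$.
\end{prop}

We have no closed formula for $\gamma_k(f)$ when $k\ge4$.

\section{Proofs of Theorems \ref{thm:proto}, \ref{thm:fields} and \ref{thm:allfields}}\label{sec:deduce}
The function $f_K$ is multiplicative. If the prime ideals above $p$ have residue degrees $j_1,\dots,j_s$, then $f_K(p^\nu)$ is the number $g(\nu)$ of solutions of $j_1\nu_1+\dots+j_s\nu_s=\nu$ in non-negative integers. We call $(j_1,\dots,j_s)$ the \emph{shape} of $p$.

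\begin{proof}[Proof of Theorem~\ref{thm:fields}]
Let $Q$ consist of the primes with $s\ge2$ and $Q_0$ of the ramified ones among them. Sort the other primes of $Q$ by shape, with $Q_1$ the totally split primes. The Chebotarev density theorem with its classical error term gives (A.1), where $\rho_c$ is the proportion of elements of the Galois group with the corresponding cycle type.

For quadratic $K$, the function $f_K$ is of linear type with $m=1$, $g_1(\nu)=\nu+1$, $w_1=1$ and $\rho_1=1/2$. So Theorem~\ref{thm:linear} and Proposition~\ref{prop:const} apply.

For the other fields take $E=[K:\QQ]!$. A direct count gives the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|c}
\text{shape}&\text{values of }g&w_c\\\hline
(j,\dots,j)&g(jt)=\binom{t+s-1}{s-1};\quad g(\nu)=0\text{ if }j\nmid\nu&j\\
(a,b)\text{ coprime}&g(abt+j)=t+g(j)\quad(0\le j<ab)&ab\\
(1,1,2)&g(2t)=(t+1)^2,\quad g(2t+1)=(t+1)(t+2)&2\\
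(1,2,2)&g(2t)=g(2t+1)=\binom{t+2}2&2\\
(1,1,3)&g(3t+j)=\frac12(t+1)(3t+2j+2)\quad(0\le j<3)&1\\
(1,1,1,2)&g(2t+j)=\frac16(t+1)(t+2)(4t+6j+3)\quad(j=0,1)&\frac12
\end{array}
\]
The first row covers all primes of $Q$ when $K$ is normal. The whole table covers them when the degree is at most five. Conditions (A.2) and (A.3) can be read off, since every large prime has one of the forms $3t+2$, $3t+4$ and one of the forms $4t+3$, $4t+9$. The only multiple root belongs to the shape $(1,1,2)$. This shape occurs at unramified primes only in non-normal quartic fields, where $w_c=2=2w$.

Thus Theorem~\ref{thm:poly} applies, with $C_k(K)=F_{k+1}\gamma_k(f_K)$. For the first row, $H_c(t)=\sum_{l\ge1}\max\{0,\log(1+\frac{s-1}l)-jt\}$, so
\begin{equation}\label{eq:intH}
\int_0^\infty H_c(t)\,dt=\frac1{2j}\sum_{l\ge1}\log^2\Bigl(1+\frac{s-1}l\Bigr).
\end{equation}
Proposition~\ref{prop:const} now gives the value of $C_2(K)$.
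\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proto}]
The function $d$ is of linear type with $m=\rho_1=w_1=1$, and $\delta=f_{\QQ(\sqrt{-1})}$. Since $r_2(4N)=4\delta(N)$ for $N\ge1$, we have $r_2^{(j)}(n)=4\delta^{(j)}(n)$ until an iterate vanishes. From then on both sequences of iterates are at most $4$. Hence $M_k(r_2;x)=M_k(\delta;x)+\OO(1)$.

The value of $\gamma_2$ follows from~\eqref{eq:intH}. For $d$, put $t_j=\log(1+1/j)$ and $h_j=H(t_j)=\log(j+1)-jt_j$. Then $H$ has slope $-j$ on $[t_{j+1},t_j]$ and vanishes beyond $t_1$. Therefore
\[
\int_0^\infty\sqrt{H(t)}\,dt=\sum_{j\ge1}\frac{2}{3j}\bigl(h_{j+1}^{3/2}-h_j^{3/2}\bigr)=\frac23\sum_{j\ge2}\frac{h_j^{3/2}}{j(j-1)},
\]
which gives the value of $\gamma_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:allfields}]
Write $f=f_K$. Suppose that $n\le x$ and $f^{(k)}(n)>1$, and put $N_i=f^{(k-i)}(n)$. As $f(p^\nu)\le(\nu+1)^{[K:\QQ]}$, all exponents in all $N_i$ are $\OO(\log x)$. Let $Y_0=(\log x)^{1/(2F_{k+1})}$.

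Suppose that $N_i$, with $i<k$, has at least $Y\gg Y_0$ prime factors with exponent at least $h$. At least $Y/2$ of them exceed $Y/2$. Each non-zero value $f(p^\nu)$ with $\nu\ll\log x$ has $\OO(1)$ prime factors exceeding $Y/2$, counted with multiplicity. There are finitely many shapes. So, for a small constant $\varepsilon$, the non-zero values with $\nu\le\varepsilon Y$ involve at most $Y/4$ of our primes. It follows that $N_{i+1}$ has $\gg Yh$ prime factors with exponent $\gg Y$.

Let $Y(h)$ be the number of prime factors of $N_1$ with exponent at least $h\ge1$. If $Y(h)\ge Y_0$, iterating the last step gives $\log x\gg Y(h)^{F_{k+1}}h^{F_k}\log_2x$. Hence
\[
Y(h)\ll Y_0+h^{-1/2}(\log x/\log_2x)^{1/F_{k+1}}.
\]
The upper bound follows from $\log f(N_1)\ll\sum_{2^j\ll\log x}Y(2^j)$.

For the lower bounds let $E=[K:\QQ]!$. If $N$ is a positive $E$-th power, then $\log f(N)$ is at least $\log2$ times the number of primes $q\mid N$ with at least two prime ideals above them. For each prime $q\le y$, give the exponent $q-1$ to $E$ totally split primes, always using the smallest ones available. The resulting $n$ has $\log n\ll y^2$. Also $f(n)$ is an $E$-th power divisible by all primes in $([K:\QQ],y]$. Thus $\log f(f(n))\gg y/\log y$, as required.

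Now let the Galois group be $A_6$. It contains no $6$-cycle, so every unramified prime has at least two prime ideals above it. The shape $(1,1,1,3)$ has positive density, and for this shape
\[
g(3t)=\tfrac12(t+1)P(t),\qquad P(t)=3t^2+6t+2.
\]
For each $1\le t\le y$, give the exponent $3t$ to $E$ primes of this shape. Then $\log n\ll y^2\log y$. It remains to show that $\Pi=\prod_{t\le y}P(t)$ has $\gg y$ distinct prime factors, for which we use Chebyshev's classical argument. We have $\log\Pi=2y\log y+\OO(y)$. Modulo any power of $p$, the polynomial $P$ has $\OO(1)$ roots, and exactly $1+(\frac3p)$ if $p>3$. So the primes $p\le y$ contribute at most $y\log y+\OO(y)$ to $\log\Pi$. Each larger prime divides at most two of the factors and contributes $\OO(\log y)$. The claim follows.
\end{proof}

\section{Notation and auxiliary results}

\subsection{Notation}
We write $\nu_p$ for the $p$-adic valuation and $\Omega(n)=\sum_p\nu_p(n)$. Put
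\[
L=\log T,\qquad T_i=T^{F_i},
\]
so that $T_0=1$, $T_{i+1}=T_iT_{i-1}$ and $T_{k+1}=\log x$. Whenever positive numbers $a_1,\dots,a_k$ and $u_1,\dots,u_{k-1}$ are attached to an object $\omega$, we put $W_i=a_1\cdots a_i$ and
\[
\size=\max\Bigl\{1,\ \max_{i\le k}\frac{|\log a_i|}{F_i},\ \max_{i<k}\frac{|\log u_i|}{F_i}\Bigr\},\qquad
\theta(\omega)=\max\Bigl\{0,1-\frac{A\size}L\Bigr\}.
\]
Here $A\ge8$ is a sufficiently large constant depending on $f$. Note that
\begin{equation}\label{eq:range}
\theta(\omega)>0\quad\Longrightarrow\quad T_i^{-1/8}\le a_i,u_i\le T_i^{1/8}.
\end{equation}
We always assume that $T$ is large. Unless we say otherwise, this threshold and all implied constants depend only on $f$.

\subsection{Auxiliary results}
The first lemma shows that measures satisfying~\eqref{eq:adm}, even very roughly, are concentrated where $\size$ is bounded. It is the source of both the uniformity in $k$ and the error term. The other two lemmas are needed only for polynomial type, where $g_c(g_c^\dagger(q))$ has unwanted prime factors besides~$q$.

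\begin{lem}\label{lem:moment}
Let $B\ge3$, let $\mu$ be a measure, and let $a_1,\dots,a_k,u_1,\dots,u_{k-1}$ be positive measurable functions with $a_1\ge1$ and $u_i\le Ba_{i+1}$. Suppose that
\[
\int_{\size\le s,\ u_i\le U}W_{i-1}\,d\mu\le(Bs)^{i^2}U,\qquad\int_{\size\le s}W_k\,d\mu\le(Bs)^{k^2}
\]
for all $s\ge1$, $U>0$ and $1\le i<k$. Then $\int\size^2\,d\mu\ll_B1$.
\end{lem}
\begin{proof}
Let $t\ge\log B$ and suppose that at some point $\omega$
\begin{equation}\label{eq:typical}
W_{i-1}\le e^{ti^2}u_i\quad(1\le i<k),\qquad W_k\le e^{tk^2}.
\end{equation}
Then $W_{i+1}\ge e^{-2ti^2}W_iW_{i-1}$. Since $(i+4)^2+(i+3)^2-(i+5)^2\ge i^2$, the numbers $x_i=\log W_i-2t(i+4)^2$ satisfy $x_{i+1}\ge x_i+x_{i-1}$. From $x_0,x_1\ge-50t$ we get $x_i\ge-50tF_{i+1}$. From
\[
0\ge x_k\ge F_{k-i+1}x_i+F_{k-i}x_{i-1}\qquad(1\le i\le k)
\]
we then get $x_i\le50tF_i$. Thus $|\log W_i|\ll tF_i$. As $e^{-ti^2}W_{i-1}\le u_i\le Ba_{i+1}$, we conclude that $\size\le Ct$ with an absolute constant $C$.

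Let $s$ be large in terms of $B$ and put $t=s/(2C)$. Wherever $s/2<\size\le s$, one of the inequalities~\eqref{eq:typical} fails. Split the range of $u_i$ into $\OO(sF_i)$ intervals $(U/e,U]$. The hypotheses give
\[
\mu(s/2<\size\le s)\ll\sum_{i\ge1}sF_i(Bse^{-t})^{i^2}\ll e^{-t/2}.
\]
The hypothesis for $i=1$ also gives $\mu(\size\le s)\le Bse^s$ for every $s\ge1$. Dyadic summation completes the proof.
\end{proof}

The lemma applies to every admissible measure, with $B$ depending only on $f$. By~\eqref{eq:crude} we have $0\le\log g_{c_1}(a_1)\ll\size$. Therefore $\gamma_k(f)\ll1$. Moreover,
\begin{equation}\label{eq:loss}
\int(1-\theta)\size\,d\mu\ll\frac1L,\qquad\int_{\size>s}\size\,d\mu\ll\frac1s
\end{equation}
whenever the lemma applies. To see that $\gamma_k(f)\gg1$, take the pattern with all $c_i=1$, all $u_i=1/(2w_1)$, and a fixed $a_1$ with $g_1(a_1)\ge2$. It has $W_i\ll2^{-i}$, so a point mass of small constant weight on it is admissible.

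\begin{lem}\label{lem:sieve}
Let $f$ be of polynomial type, $B\ge1$ and $0<\eta\le1/4$. For $X\ge X_0(B,\eta)$, there are $\OO_B(\eta X/\log X)$ integers $\nu\le X$ such that some $g_c(\nu)\ne0$ has distinct prime factors $q\ge X/B$ and $q'\ge X^{1-\eta}$.
\end{lem}
\begin{proof}
We use the following standard sieve bound~\cite[Chapter~2]{HR}. For integers $\alpha,\alpha'>0$ and $\beta,\beta'$ with $\Delta=\alpha\alpha'|\alpha\beta'-\alpha'\beta|\ne0$, and for $y\ge2$, the number of $0\le t\le y$ with both $\alpha t+\beta$ and $\alpha't+\beta'$ prime is $\ll(\Delta/\varphi(\Delta))^2y/\log^2y$.

Fix $c$ and the class of $\nu$ modulo $E$. Then $g_c(\nu)$ is a constant times a product of integral linear forms with positive leading coefficients, any two of which are equal or non-proportional. As $qq'\ge X^{7/4}/B$, there are two different forms with values $bq$ and $b'q'$, where $b\ll_B1$ and $b'\ll X^\eta$. Given $b$ and $b'$, we have $\nu=\nu_0+bb't$ for one of $\OO_B(1)$ residues $\nu_0$. Then $q$ and $q'$ are linear forms in $t$ for which $\Delta$ is a constant multiple of $bb'$. The count is therefore
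\[
\ll_B\frac X{\log^2X}\sum_{b'\ll X^\eta}\frac{b'}{\varphi(b')^2}\ll\frac{\eta X}{\log X}.\qedhere
\]
\end{proof}

Call the integers $g_c(g_c^\dagger(q))/q$ the \emph{cofactors} of $q$. For $\eta\le1/8$, call a large $q\in Q$ \emph{$\eta$-good} if none of its cofactors has a prime factor exceeding $q^{1-\eta}$. By~\eqref{eq:crude}, each integer equals $g_c^\dagger(q)$ for $\OO(1)$ primes $q$. Apply Lemma~\ref{lem:sieve}, with $2\eta$ in place of $\eta$, to dyadic ranges of $q$. This gives
\begin{equation}\label{eq:good}
\#\{q\in Q:q\le y,\ q\text{ is not $\eta$-good}\}\ll\eta y/\log y\qquad(y\ge y_0(\eta)).
\end{equation}

The next lemma provides one integer $Z$ that absorbs any product of small unwanted factors.

\begin{lem}\label{lem:absorb}
Let $f$ be of polynomial type and fix $0<\varepsilon<1$. Let $Y$ be large in terms of $\varepsilon$, and let $X\ge Y^{1+\varepsilon}$. There is a positive integer $Z$, free of prime factors exceeding $Y$, with the following properties.
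\begin{enumerate}
\item $f(Z)\ne0$, all prime factors of $f(Z)$ are at most $X^\varepsilon$, and $\Omega(f(Z))\ll Y\log X$.
\item Let $J$ be a positive integer composed of primes $\ell\le Y$, with $\nu_\ell(J)\le X/\ell$. Then $Z/J=\prod_jg_1(n_j)$ for a list of $\OO(X\log^3Y)$ positive integers $n_j\le Y$ with $\sum_jn_j\ll XY\log^2Y$.
\end{enumerate}
\end{lem}
\begin{proof}
We begin with the cyclotomic construction of Balog and Wooley~\cite{BW}; see also~\cite[\S2]{BFMW}. Let $\xi_j$ run through the roots of the finitely many polynomials that give $f(p^\nu)$ for $p\in Q$ and $E\mid\nu$. These roots are non-zero, as $f(1)=1$. Choose pairwise coprime odd $D_j$ with $\varphi(D_j)\le\varepsilon D_j/2$, and let $D=\prod D_j$. The Chinese remainder theorem, applied to the exponent of each prime, gives a positive multiple $b$ of $E$ such that every $b/\xi_j$ is a $D_j$-th power in $\QQ$. By the cyclotomic factorisation, $bt^D-\xi_j$ is then a product of rational polynomials in $t$ of degree at most $\varepsilon D/2$. So, for $z\in\mathcal E=\{bt^D:t\in\NN\}$, every $f(p^z)$ is non-zero and all its prime factors are $\ll_\varepsilon z^{\varepsilon/2}$.

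Next, put $\tau(\nu)=g_1(\nu)/g_1(\nu-1)=(\nu+r)/\nu$. Since $\tau(rl)=(l+1)/l$, each bounded positive integer is a product of $\OO(1)$ values $\tau(\nu)$ with bounded $\nu$. Also $j=\tau(j-r)\,(j-r)$ for $j>r$. Starting from $j>r^2$, subtract $r$ at most $r$ times to reach a multiple of $r+1$, divide by $r+1$, and repeat. This writes each prime $\ell\le Y$ as a product of $\OO(\log\ell)$ values $\tau(\nu)$ with $\nu\le Y-r$. Apart from factors with bounded $\nu$, round number $h\ge0$ contributes $\OO(1)$ factors, all with $\nu=\ell/(r+1)^h+\OO(1)$. For given $h$ and large $\nu$, the relevant $\ell$ satisfy $\sum1/\ell\ll1/\nu$. Hence, for any integers $t_\ell$ with $|t_\ell|\le X/\ell$,
\[
\prod_{\ell\le Y}\ell^{t_\ell}=\prod_{\nu\le Y-r}\tau(\nu)^{b_\nu},\qquad|b_\nu|\ll\frac{X\log Y}\nu.
\]
Put $X_\nu=\lceil X(\log Y)^2/\nu\rceil$ and $G=\prod_{\nu\le Y-r}(g_1(\nu)g_1(\nu-1))^{X_\nu}$. Then
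\[
G\prod_{\ell\le Y}\ell^{t_\ell}=\prod_{\nu\le Y-r}g_1(\nu)^{X_\nu+b_\nu}g_1(\nu-1)^{X_\nu-b_\nu}.
\]
After dropping the factors $g_1(0)=1$, this is a product of the kind required in~(2).

A prime $\ell$ dividing $g_1(\nu)g_1(\nu-1)$ divides one of $\nu,\dots,\nu+r$. So $G$ is composed of primes $\ell\le Y$, and $\nu_\ell(G)\ll X(\log Y)^4/\ell$. Let $z_\ell$ be the least element of $\mathcal E$ that is at least $\nu_\ell(G)$. As $X/\ell\ge Y^\varepsilon$,
\[
0\le z_\ell-\nu_\ell(G)\le\OO_\varepsilon\bigl((X(\log Y)^4/\ell)^{1-1/D}\bigr)\le X/\ell.
\]
Put $Z=\prod_{\ell\le Y}\ell^{z_\ell}$. Property (1) follows from the choice of $\mathcal E$ and~\eqref{eq:crude}. For (2), take $t_\ell=z_\ell-\nu_\ell(G)-\nu_\ell(J)$.
\end{proof}

\section{Proof of the upper bounds in Theorems \ref{thm:linear} and \ref{thm:poly}}

\subsection{A measure on paths}
Let $n\le x$ with $f^{(k)}(n)>1$, and put $N_i=f^{(k-i)}(n)$. Since $f(0)=f(1)=1$, all $N_i$ exceed $1$. Form a graph whose vertices at level $i$, for $1\le i\le k$, are the primes of $Q$ dividing $N_i$. Join $q$ at level $i$ to $p$ at level $i+1$ by $\nu_q\bigl(f(p^{\nu_p(N_{i+1})})\bigr)$ parallel edges. Exactly $\nu_q(N_i)$ edges lead from $q$ to level $i+1$.

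A \emph{path} $\omega$ is a sequence of consecutive edges through vertices $p_1,\dots,p_k$ at levels $1,\dots,k$. Attach to it the numbers
\[
u_i=p_i/T_i,\qquad a_i=\nu_{p_i}(N_i)/T_{i-1},
\]
and the classes $c_i$ with $p_i\in Q_{c_i}$. Give it the mass $\mu(\omega)=(L/T)\prod_{i<k}\nu_{p_i}(N_i)^{-1}$. The paths sharing a given initial segment $\alpha$, ending at level $i$, have total mass $(L/T)\prod_{j<i}\nu_{p_j}(N_j)^{-1}$. Since $T\,T_0\cdots T_{i-2}=T_i$, this gives
\begin{equation}\label{eq:segment}
\int_\alpha W_{i-1}\,d\mu=\frac L{T_i},\qquad W_k\,\mu(\omega)=\frac{L\,\nu_{p_k}(n)}{\log x}.
\end{equation}
In particular,
\begin{equation}\label{eq:value}
\log f^{(k)}(n)=\frac TL\int\log f(p_1^{a_1})\,d\mu.
\end{equation}

We check the hypotheses of Lemma~\ref{lem:moment}. Clearly $a_1\ge1$, and $u_i\ll a_{i+1}$ by~\eqref{eq:crude}. Now consider only paths with $\size\le s$. By~\eqref{eq:crude}, the number of edges by which they can enter a given vertex at level $j+1$ is
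\[
\ll\frac{F_j(L+s)}{\max\{1,F_j(L-s)\}}\ll sF_j.
\]
So each vertex at level $i$ ends at most $(Cs)^{i-1}2^{i^2}$ of their initial segments, for a constant $C$. They visit $\OO(sUT_i/L)$ vertices with $u_i\le U$ at level $i<k$. This is trivial if $s>L/2$, and otherwise follows from Chebyshev's bound, since then $p_i\ge T_i^{1/2}$.

Finally, $\sum\nu_{p_k}(n)\ll s(\log x)/L$, the sum being over their distinct end points. This is trivial if $s>L/4$. Otherwise the primes $p_k\le T_k^{1/2}$ contribute at most $T_k^{3/4}T_{k-1}$, and the others contribute at most $2(\log x)/L$.

By~\eqref{eq:segment}, Lemma~\ref{lem:moment} applies with $B$ depending only on $f$. By~\eqref{eq:loss}, replacing $\mu$ with $\theta\mu$ changes the integral in~\eqref{eq:value} by $\OO(1/L)$.

\subsection{Linear type}\label{sec:uplin}
On a path with $\theta>0$, \eqref{eq:range} gives $p_i\ge T_i^{7/8}$ and $\nu_{p_{i+1}}(N_{i+1})\le T_i^{5/4}$. As $g_c(\nu)\ll\nu$, such paths can enter $p_{i+1}$ by only one edge. Thus:
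\begin{equation}\label{eq:unique}
\text{if $\theta(\omega)>0$, then $p_i$ determines the part of $\omega$ up to level $i$.}
\end{equation}

Let $i<k$, $U>0$ and $t=\max\{1,\log(1/U)/F_i\}$. If a path has $u_i\le U$ and $\theta>0$, then $t<L/A$ and $\theta\le1-t/L$. Also $\log(UT_i)\ge F_i(L-t)$. By \eqref{eq:segment}, \eqref{eq:unique} and (A.1),
\begin{equation}\label{eq:cap}
\int_{c_i=c,\ u_i\le U}W_{i-1}\theta\,d\mu\le\bigl(1+\OO(1/L)\bigr)\frac{\rho_cU}{F_i}.
\end{equation}

Next consider a path with $\theta>0$, and write $p=p_k$. If $p<T_k^\theta$, then $T_k/p>e^{AF_k\size}\ge a_k^8$, and so $\nu_p(n)\log(T_k/p)\ll T_{k-1}(T_k/p)^{1/2}$. In every case, therefore,
\[
\theta\,\nu_p(n)\log T_k\le\nu_p(n)\log p+\OO\bigl(\mathbf 1_{p\le T_k}T_{k-1}(T_k/p)^{1/2}\bigr).
\]
We sum this over the paths, whose end points are distinct by~\eqref{eq:unique}. Using~\eqref{eq:segment} and $\sum_{p\le y}(y/p)^{1/2}\ll y/\log y$, we obtain
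\begin{equation}\label{eq:budget}
F_k\int W_k\theta\,d\mu\le1+\OO(1/L).
\end{equation}

By (A.2), there is a constant $C$ such that $a_{i+1}\ge w_{c_{i+1}}e^{-C/L}u_i$ whenever $\theta>0$. Send each such path to the pattern
\[
(a_1;c_1,e^{-C/L}u_1;\dots;c_{k-1},e^{-C/L}u_{k-1}).
\]
This does not increase any $W_i$. By~\eqref{eq:cap} and~\eqref{eq:budget}, the image of $\theta\mu$ becomes admissible after division by $1+\OO(1/L)$. So the integral in~\eqref{eq:value} is at most $\gamma_k(f)+\OO(1/L)$, as required.

\subsection{Polynomial type}
Fix $k$ and a large $s$. For $i<k$, let $\mathcal B_i$ be the set of primes $q\ge e^{-sF_i}T_i$ such that some non-zero $g_c(\nu)$ with $\nu\le e^{sF_{i+1}}T_i$ is divisible by $q$ and by a different prime $q'\ge e^{-sF_i}T_i$. Since $\eta$ in Lemma~\ref{lem:sieve} is arbitrary, $\#\mathcal B_i=o(T_i/L)$.

Redefine $\theta$ to be $0$ on paths that have $\size>s$, or meet $Q_0$, or have some $p_i\in\mathcal B_i$. By~\eqref{eq:segment} and the bound for the number of initial segments, the paths with $\size\le s$ through a given vertex at level $i$ have mass $\OO_{k,s}(L/T_i)$. So the new $\theta$ changes the integral in~\eqref{eq:value} by $\OO(1/s)+o(1)$.

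Two different edges by which the remaining paths enter a vertex must be parallel. Then $p_i^2\mid g_c(\nu)$ with $\nu\ll_{k,s}p_i$, which requires a multiple root. If all roots are simple, \eqref{eq:unique} holds and Section~\ref{sec:uplin} applies as it stands.

If $k=2$ and there is a double root, two of the remaining paths may share the end point $p_2$. In that case $w_{c_2}\ge2w$. So passing to patterns at least halves $W_2$ on both paths, and the image measure still satisfies~\eqref{eq:budget}.

In either case the integral in~\eqref{eq:value} is at most $\gamma_k(f)+\OO(1/s)+o(1)$. Let $s\to\infty$.\qed

\section{Proof of the lower bounds in Theorems \ref{thm:linear} and \ref{thm:poly}}

\subsection{From a measure to integers}\label{sec:skeleton}
We first let $f$ be of linear type. Take an admissible measure of value at least $\gamma_k(f)-1/L$. Round each $u_i$ down to an integral power of $e^{1/L}$, and multiply the measure by $e^{-1/L}$. The resulting measure $\mu$ is admissible. By~\eqref{eq:loss}, $\theta\mu$ has value $\gamma_k(f)-\OO(1/L)$, and by~\eqref{eq:range} it has finite support.

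For an initial segment $\alpha=(a_1;c_1,u_1;\dots;c_i,u_i)$ of length $i<k$ of a pattern in this support, put
\[
b(\alpha)=\frac{T_i}L\int_\alpha W_{i-1}\theta\,d\mu,\qquad h(\alpha)=a_iT_{i-1}.
\]
We shall use about $b(\alpha)$ primes with exponent at most $h(\alpha)$. More precisely, put $b^*(\alpha)=\lfloor(1-2^{-i}/L)b(\alpha)\rfloor$, except that $b^*(\alpha)=0$ if $i=1$ and $b(\alpha)<T^{1/4}$. If $b^*(\alpha)>0$, then $h(\alpha)b(\alpha)\ge T_i^{1/4}$; for $i\ge2$ this follows from~\eqref{eq:range} and $T_{i-1}\ge T_i^{1/2}$.

For $i\le k-2$, the segment $\alpha$ has $\OO(F_iL^2)$ extensions $\alpha'$ of length $i+1$, and $\sum_{\alpha'}b(\alpha')=h(\alpha)b(\alpha)$. Hence, if $b^*(\alpha)>0$,
\begin{equation}\label{eq:supply}
\sum_{\alpha'}b^*(\alpha')\ge\Bigl(1-\frac{2^{-i-1}}L\Bigr)h(\alpha)b(\alpha)-\OO(F_iL^2)\ge h(\alpha)b^*(\alpha).
\end{equation}

By (A.3), there is a constant $C$, independent of $A$, such that
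\begin{equation}\label{eq:dagger}
g_c^\dagger(q)\le w_cy\qquad\text{for }y\ge T^{1/2},\ q\le e^{-C/L}y.
\end{equation}
Let $\beta=1/(F_iL)$. Then $\theta\le e^{-(A-1)/L}u_i^{-\beta}$ and $\log(UT_i)\le F_iLU^\beta$. For $U\ge T_i^{-1/8}$, partial summation in~\eqref{eq:adm} shows that the segments of length $i$ satisfy
\begin{equation}\label{eq:room}
\begin{split}
\sum_{c_i=c,\ u_i\le U}b(\alpha)&\le e^{-(A-1)/L}\frac{\rho_cT_iU^{1-\beta}}{F_iL(1-\beta)}\\
&\le e^{-(A-3)/L}\frac{\rho_cUT_i}{\log(UT_i)}\le\pi_c(e^{-C/L}UT_i).
\end{split}
\end{equation}
The last step uses (A.1) and the size of $A$. Treating the segments of length $i$ in increasing order of $u_i$, we can therefore choose disjoint sets $\mathcal S_\alpha\subseteq Q_{c_i}$, where $\mathcal S_\alpha$ consists of $b^*(\alpha)$ primes not exceeding $e^{-C/L}u_iT_i$.

We construct integers $R_1,\dots,R_k$. For $i<k$, each prime factor of $R_i$ will lie in some $\mathcal S_\alpha$ with $\alpha$ of length $i$, and will have exponent at most $h(\alpha)$. Start with $R_1=\prod_\alpha\prod_{p\in\mathcal S_\alpha}p^{a_1}$.

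Suppose that $R_i$ is given and $i\le k-2$. Counted with multiplicity, it has at most $h(\alpha)b^*(\alpha)$ prime factors $q\in\mathcal S_\alpha$. By~\eqref{eq:supply}, we can assign to each of them its own prime $p$ from one of the sets $\mathcal S_{\alpha'}$. Give $p$ the exponent $g_{c_{i+1}}^\dagger(q)$, which is at most $h(\alpha')$ by~\eqref{eq:dagger}. The product of these prime powers is $R_{i+1}$.

For the last step, note that segments of length $k-1$ are patterns $\omega$. List the prime factors $q$ of $R_{k-1}$, with multiplicity, in decreasing order of the associated $u_{k-1}$. Fix $c$ with $w_c=w$. If $q$ is the $j$-th entry, give the $j$-th prime of $Q_c$ the exponent $g_c^\dagger(q)\le a_kT_{k-1}$. This defines $R_k$. By~\eqref{eq:adm}, the number of entries with $u_{k-1}\ge u$ is at most
\[
\frac{T_k}L\int_{u_{k-1}\ge u}W_{k-1}\,d\mu\le\frac{T_k}{wu\log T_k}.
\]
So a prime $p$ assigned to an entry from $\mathcal S_\omega$ satisfies $p\ll T_k/u_{k-1}$. It follows that $\log p\le F_k(L+A\size)\le F_kL/\theta(\omega)$, and hence
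\begin{equation}\label{eq:Rk}
\log R_k\le\sum_\omega h(\omega)b(\omega)\,a_kT_{k-1}\frac{F_kL}{\theta(\omega)}\le T_{k+1}F_k\int W_k\,d\mu\le\log x.
\end{equation}
There are $\OO(T^{1/8}L^2)$ segments of length $1$, so
\begin{equation}\label{eq:R1}
\log f(R_1)=\sum_\alpha b^*(\alpha)\log g_{c_1}(a_1)\ge\frac TL\bigl(\gamma_k(f)-\OO(1/L)\bigr).
\end{equation}
As $f$ is of linear type, $f(R_{i+1})=R_i$ for every $i$. Taking $n=R_k$ completes the proof of Theorem~\ref{thm:linear}.\qed

\subsection{Polynomial type}
Fix $k$, a large $s$ and a small $\eta>0$. In the construction above, restrict $\mu$ to $\size\le s$ and multiply it by $1-C'\eta$, with $C'$ a large constant depending on $f$. By~\eqref{eq:good}, the bound~\eqref{eq:room} remains true when $\pi_c$ counts only $\eta$-good primes exceeding $T_i/L$. We use only such primes in the sets $\mathcal S_\alpha$. In place of~\eqref{eq:Rk} and~\eqref{eq:R1} we get
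\begin{equation}\label{eq:polyR}
\log R_k\le(1-C'\eta)\log x,\qquad\log f(R_1)\ge\frac TL\bigl(\gamma_k(f)-\OO(\eta+1/s)\bigr).
\end{equation}
From now on, constants may depend on $k$, $s$ and $\eta$. The prime factors of $R_i$ are $\OO(T_i)$, and their exponents are $\OO(T_{i-1})$.

Now $f(R_{i+1})/R_i$ is a product of cofactors, one for each prime factor of $R_i$ counted with multiplicity. These could disturb the later iterates or make them vanish, so we must absorb them. Put $P_0=1$, $P_1=TL$ and
\[
P_{i+1}=L^7P_iP_{i-1},\qquad X_i=L^2P_iP_{i-1},\qquad Y_i=T_iT^{-\eta/2}.
\]
Then $LT_i\le P_i\le T_iL^{\OO(1)}$ for $i\ge1$. Fix $\varepsilon>0$ so small that $X_i\ge Y_i^{1+\varepsilon}$ and $X_i^\varepsilon\le T^{\eta/4}$ for $1\le i<k$. Let $Z_i$ be the integer that Lemma~\ref{lem:absorb} provides for $X_i$ and $Y_i$, and let $Z_k=1$.

We shall construct $V_1=1,V_2,\dots,V_k$ such that $N_i=R_iV_iZ_i$ satisfies $f(N_{i+1})=N_i$. Here $V_i$ will be composed of $\eta$-good primes of $Q_1$ in $(P_i,2P_i]$, with exponents $\OO(P_{i-1})$, and
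\begin{equation}\label{eq:V}
\Omega(V_i)\ll T_{i+1}T^{-\eta/2}L^{\OO(1)}.
\end{equation}
The sizes of their prime factors make $R_i$, $V_i$ and $Z_i$ pairwise coprime.

Suppose that $V_i$ is given, with $i<k$, and put
\[
J_i=f(Z_{i+1})\,\frac{f(R_{i+1})}{R_i}\prod_{q\mid V_i}\Bigl(\frac{g_1(g_1^\dagger(q))}q\Bigr)^{\nu_q(V_i)}.
\]
Each prime factor $\ell$ of $J_i$ is at most $\max\{T^{\eta/4},(2P_i)^{1-\eta}\}\le Y_i$. If $\ell$ divides a cofactor of a prime $q\le2P_i$, then the corresponding $g_c^\dagger(q)$ lies in one of $\OO(1)$ classes modulo $\ell$. This leaves $\OO(P_i/\ell)$ choices for $q$. Each of them contributes $\OO(P_{i-1})$ cofactors, and $\ell$ divides each cofactor $\OO(L)$ times. Also $\nu_\ell(f(Z_{i+1}))\ll T_{i+1}/\ell$ by Lemma~\ref{lem:absorb}(1). Altogether $\nu_\ell(J_i)\le X_i/\ell$.

By Lemma~\ref{lem:absorb}(2), we can write $Z_i/J_i=\prod_jg_1(n_j)$. Form the list consisting of the $n_j$ and, for each prime $q\mid V_i$, of $\nu_q(V_i)$ copies of $g_1^\dagger(q)$. It has $\OO(X_iL^3)+\Omega(V_i)\ll P_{i+1}/L^2$ entries. By (A.1) and~\eqref{eq:good}, we can use them as exponents of distinct $\eta$-good primes of $Q_1$ in $(P_{i+1},2P_{i+1}]$. Let $V_{i+1}$ be the resulting integer. Its exponents are $\OO(P_i)$, and
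\[
\Omega(V_{i+1})\ll X_iY_iL^2+P_i\,\Omega(V_i),
\]
which gives~\eqref{eq:V} for $i+1$. By construction,
\[
f(N_{i+1})=f(R_{i+1})f(V_{i+1})f(Z_{i+1})=R_iV_iJ_i\cdot Z_i/J_i=N_i.
\]

By~\eqref{eq:V} we have $\log V_k=o(\log x)$, so $N_k\le x$ by~\eqref{eq:polyR}. Finally,
\[
f^{(k)}(N_k)=f(R_1)f(Z_1)\ge f(R_1).
\]
In view of~\eqref{eq:polyR}, letting $\eta\to0$ and $s\to\infty$ completes the proof of Theorem~\ref{thm:poly}.\qed

\section{Proof of Proposition \ref{prop:const}}
Each $H_c$ is convex and non-increasing. By~\eqref{eq:crude}, it is $\OO(\log(2/t))$ near $0$ and vanishes for large $t$. For almost all $t$, the maximum defining $H_c(t)$ is attained at $\nu=-H_c'(t)$.

Let $\Psi$ be a positive non-decreasing function on $(0,\infty)$. We have $\log g_{c_1}(a_1)\le H_{c_1}(\Psi(u_1))+a_1\Psi(u_1)$, and $H_c\circ\Psi$ is non-increasing. So~\eqref{eq:adm} with $i=1$ shows that the value of an admissible $\mu$ is at most
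\begin{equation}\label{eq:dual}
\int_0^\infty H(\Psi(u))\,du+\int a_1\Psi(u_1)\,d\mu.
\end{equation}
Equality holds if $\mu$ is \emph{adapted} to $\Psi$ in the following sense: on $c_1=c$, the variable $u_1$ has density $\rho_c$ on the set where $H_c(\Psi(u_1))>0$ and density $0$ elsewhere, and $a_1=-H_c'(\Psi(u_1))$.

For $k=2$, take $\Psi(u)=\lambda u$ with $\lambda^2=w\int H$. Then~\eqref{eq:dual} is at most $\lambda^{-1}\int H+\lambda/w=2\lambda/w$. The adapted measure satisfies $\int W_2\,d\mu=w\lambda^{-2}\int H=1$. It is therefore admissible and attains this bound.

For $k=3$, put $D_c(v)=\int_{c_2=c,\ u_1>v}a_1\,d\mu$ and $D=\sum_cD_c$. By~\eqref{eq:adm} with $i=2$,
\[
\int_{c_2=c,\ u_1>v}a_1u_2\,d\mu\ge\frac{D_c(v)^2}{2\rho_c}.
\]
Integrating over $v$ and applying the Cauchy--Schwarz inequality gives
\[
\frac12\ge\int W_3\,d\mu\ge w\sum_c\frac{w_c}{2\rho_c}\int_0^\infty D_c^2\ge\frac w{2S}\int_0^\infty D^2.
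\]
Let $I=\int\sqrt H$ and $\lambda=(4wI/S)^{1/3}$, and let $t_0$ be the least zero of $H$. Let $\Psi$ be the inverse of $t\mapsto\lambda^{-1}\int_0^tH^{-1/2}$ on $[0,t_0]$, continued by the constant $t_0$. The integral converges at $t_0$ because $H'\le-\min\rho_c$ almost everywhere on $(0,t_0)$. Then $\Psi'=\lambda\sqrt{H\circ\Psi}$, so $\int H\circ\Psi=I/\lambda$ and $\int\Psi'^2=\lambda I$. Hence~\eqref{eq:dual} equals
\[
\frac I\lambda+\int_0^\infty\Psi'D\le\frac I\lambda+\Bigl(\frac{\lambda IS}w\Bigr)^{1/2}=\frac{3I}\lambda,
\]
which is the asserted value of $\gamma_3(f)$.

For an adapted measure,
\[
D(v)=\int_{\Psi(v)}^{t_0}\frac{-H'(t)}{\lambda\sqrt{H(t)}}\,dt=\frac{2\Psi'(v)}{\lambda^2},\qquad\int_0^\infty D^2=\frac Sw,
\]
so its value is $3I/\lambda$. It remains to specify $c_2$ and $u_2$. Choose $c_2=c$ independently with probability $\rho_c/(w_cS)$, and put $u_2=D(u_1)/(w_{c_2}S)$. Then~\eqref{eq:adm} holds for $i=2$, and $\int W_3\,d\mu=\frac w{2S}\int D^2=\frac12$. So the bound is attained.

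Finally, let $m=1$ and $t=(w_1/\rho_1)^{1/F_{k+1}}$. Start from a measure that is admissible when $\rho_1$ and $w_1$ are replaced by $1$. Replace each $u_i$ by $t^{F_i}u_i/w_1$ and return to the given parameters; this multiplies $W_i$ by $t^{F_{i+1}-1}$. Then multiply the measure by $\rho_1t/w_1$. By~\eqref{eq:adm}, this is a bijection onto the measures admissible for $f$. It multiplies values by $\rho_1t/w_1=(\rho_1/w_1)^{1-1/F_{k+1}}$.\qed

\end{document}
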